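\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\dir}{\mathcal{D}}
\newcommand{\simplex}{\mathcal{S}_{\epsilon,N}}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[Spectral gap for systems with energy exchange]
{A short proof of the spectral gap for particle systems with energy exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Deriving the heat equation from a microscopic model calls for a proof
  that a system of $N$ sites relaxes within a time of order $N^2$.
  Grigo, Khanin and Sz\'asz established the corresponding spectral gap
  estimate for a class of reversible jump processes in which neighboring
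  sites exchange energy.

  We give a short, elementary proof of their theorem, in full generality
  and with a constant at least as good. It rests on one observation about
  the model with constant rates. The leading term of a polynomial
  eigenfunction does not feel the total energy, which may therefore be set
  to zero. After that, it is dominated by an explicit positive linear
  eigenfunction, and this bounds the eigenvalue. No coupling, dual process
  or correlation inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and related works}

Stochastic models of energy exchange form an intermediate level between
mechanical systems and the macroscopic laws of heat conduction.
Gaspard and Gilbert \cite{GG}, for instance, arrived at such a model as a
description of a lattice of confined balls which rarely collide. To pass on
to the heat equation one wants the spectral gap of a chain of $N$ sites to be
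bounded below by a multiple of $N^{-2}$.

This bound is the main result of Grigo, Khanin and Sz\'asz
\cite[Theorem~3.1]{GKS}. A brief comparison of Dirichlet forms reduces it to
a reference process with constant rates, where all of the difficulty lies.
For that process they couple two copies, compute the drift of a quadratic
distance and diagonalize the resulting matrix. This gives a contraction in
the Vaserstein metric, which they carry over first to Lipschitz functions
and then, by means of spectral measures, to $L^2$. Rates which are not bounded
away from zero were studied later in \cite{Sasada,CPT} and are not our
subject.

The reference process has since been approached in other ways, all of which
use that its generator does not raise the degree of a polynomial.
Caputo, Labb\'e and Lacoin \cite{CLL} showed that the gap equals
$1-\cos(\pi/N)$ when energy is split by a symmetric Beta law with parameter
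at least $1$. Their argument combines a monotone coupling with the FKG
inequality. In \cite{CLL2} they obtained the same value for interfaces with
convex potential from a bound on the mixing time.
Kim, Quattropani and Sau \cite{KQS} estimated the gap on arbitrary graphs.
They transfer an eigenfunction, through a particle system, to a dual process
called the hidden parameter model. There they dominate it by a quadratic
function, whose decay follows from a second moment computation.
Using this dual process, Caputo, Quattropani and Sau
\cite[Theorems~1.1 and~1.6]{CQS} proved that for Beta splitting the gap is
always attained in degree at most two, and on a segment in degree one.
Hence the value $1-\cos(\pi/N)$ is already known for all symmetric Beta laws.

What we add is a simpler proof. We pass to the leading term of an
eigenfunction, written in the partial sums of the energies. It can be
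dominated directly by a \emph{linear} eigenfunction, and one application of a
positive operator then gives the result. The other ingredients are borrowed.
The partial sums and the final comparison are as in \cite{GKS}, and the
reduction to polynomials is as in \cite{CLL,KQS}. The linear eigenfunction
with sine weights goes back to Wilson \cite{Wilson} and is central in
\cite{CLL}. The idea of dominating a polynomial eigenfunction by a
non-negative function of low degree is taken from \cite{KQS}, the closest
precedent for our argument. The inequality that exploits the domination is the
classical one from Perron--Frobenius theory \cite{Wielandt}.

\subsection{Description of the model}

Fix $N\geq 2$ and a mean energy per site $\epsilon>0$. The state space is the
compact simplex
\begin{equation*}
  \simplex=\{x\in[0,\infty)^N : x_1+\dots+x_N=N\epsilon\}\;.
\end{equation*}
For $1\leq i\leq N-1$ and $0\leq\alpha\leq 1$ let $T_{i,\alpha}$ be the map
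which replaces the pair $(x_i,x_{i+1})$ by
$\big(\alpha(x_i+x_{i+1}),\,(1-\alpha)(x_i+x_{i+1})\big)$ and keeps the other
coordinates. We study the jump process with generator
\begin{equation}
  \label{eqn_generator}
  \gen A(x)=\sum_{i=1}^{N-1}\Lambda(x_i,x_{i+1})
  \int P(x_i,x_{i+1},d\alpha)\,[A(T_{i,\alpha}x)-A(x)]\;.
\end{equation}
The rate $\Lambda\geq 0$ is measurable and bounded on bounded sets, and $P$ is
a probability kernel with values in the measures on $[0,1]$. This includes the
continuous rates and kernels of \cite{GKS}.

If $\mu$ is a reversible distribution on $\simplex$, then $\gen$ is a bounded
self-adjoint operator on $L^2_\mu$. Its Dirichlet form
$\dir(A)=-\langle A,\gen A\rangle_\mu$ is
\begin{equation}
  \label{eqn_dirichlet}
  \dir(A)=\frac12\sum_{i=1}^{N-1}\int\mu(dx)\,\Lambda(x_i,x_{i+1})
  \int P(x_i,x_{i+1},d\alpha)\,[A(T_{i,\alpha}x)-A(x)]^2\;.
\end{equation}
We say that $\gen$ has spectral gap at least $\gamma>0$ if
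\begin{equation}
  \label{eqn_poincare}
  \dir(A)\geq\gamma\,\var_\mu(A)\qquad\text{for all } A\in L^2_\mu\;.
\end{equation}
Equivalently, $\sigma(\gen)\subset(-\infty,-\gamma]\cup\{0\}$ and the
eigenvalue $0$ is simple. Both sides of \eqref{eqn_poincare} are continuous on
$L^2_\mu$, so it is enough to verify it on a dense set. Throughout we write
\begin{equation*}
  \gamma_N=1-\cos\frac{\pi}{N}\;.
\end{equation*}

\subsection{Outline of the paper}

Section~\ref{sect_special} treats constant rates and state independent
kernels. The key step is Lemma~\ref{lem_eigenvalues}, from which the spectral
gap follows in Theorem~\ref{thm_special}. The main result,
Theorem~\ref{thm_main}, is deduced in Section~\ref{sect_general}. Apart from
the standard facts just recalled, these two sections use only
finite-dimensional linear algebra and the density of polynomials.
Section~\ref{sect_example} illustrates the result with the model of \cite{GG},
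and Section~\ref{sect_conclusion} offers some closing comments.

\section{The special case of constant rates}
\label{sect_special}

In this section $\Lambda>0$ is a constant and $P$ is a fixed probability
measure on $[0,1]$ with $\int P(d\alpha)\,\alpha=\frac12$. Nothing else is
required of $P$.

As coordinates on $\simplex$ we use the partial sums $s_i=x_1+\dots+x_i$,
$1\leq i\leq N-1$. The boundary values are $s_0=0$ and $s_N=E$, where
$E=N\epsilon$ is the total energy. Since $x_i+x_{i+1}=s_{i+1}-s_{i-1}$, the map
$T_{i,\alpha}$ changes the single coordinate $s_i$, by the rule
\begin{equation}
  \label{eqn_update}
  s_i\longmapsto(1-\alpha)\,s_{i-1}+\alpha\,s_{i+1}\;.
\end{equation}
For \emph{every} real number $E$, this rule with $s_0=0$ and $s_N=E$ defines an
affine map $T^E_{i,\alpha}$ of the whole space $\reals^{N-1}$. Its linear part
is $T^0_{i,\alpha}$. Put
\begin{equation*}
  K_EA(s)=\sum_{i=1}^{N-1}\int P(d\alpha)\,A(T^E_{i,\alpha}s)\;,
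\end{equation*}
so that
\begin{equation}
  \label{eqn_L_K}
  \gen=\Lambda\,[K_{N\epsilon}-(N-1)]\;.
\end{equation}
The operators $K_E$, and hence $\gen$, act on the real polynomials on
$\reals^{N-1}$ without raising the degree.

\subsection{Polynomial eigenfunctions}

\begin{lemma}[Eigenvalues on polynomials]
  \label{lem_eigenvalues}
  Let $A$ be a non-constant polynomial such that $K_EA=\kappa A$ on
  $\reals^{N-1}$. Then $|\kappa|\leq N-1-\gamma_N$.
\end{lemma}

\begin{proof}
  Let $B$ be the homogeneous part of $A$ of highest degree $n\geq 1$. The part
  of degree $n$ of $A\circ T^E_{i,\alpha}$ is $B\circ T^0_{i,\alpha}$, so
  \begin{equation*}
    K_0B=\kappa B\;.
  \end{equation*}

  Let $w_i=\sin(\pi i/N)$ and $h(s)=\sum_{i=1}^{N-1}w_is_i$. We have
  $w_0=w_N=0$ and $w_{i-1}+w_{i+1}=2\cos(\pi/N)\,w_i$. Since $P$ has mean
  $\frac12$, and now $s_0=s_N=0$,
  \begin{align*}
    K_0h(s)
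    &=(N-2)\,h(s)+\sum_{i=1}^{N-1}w_i\,\frac{s_{i-1}+s_{i+1}}{2}\\
    &=(N-2)\,h(s)+\sum_{i=1}^{N-1}\frac{w_{i-1}+w_{i+1}}{2}\,s_i
    =(N-1-\gamma_N)\,h(s)\;.
  \end{align*}

  On the cube $Q=[0,1]^{N-1}$, a monomial containing $s_j$ lies between $0$ and
  $s_j\leq h(s)/w_j$. Hence there is a smallest constant $C$ with
  $|B|\leq Ch$ on $Q$, and $C>0$ because $B$ is a non-zero polynomial. By
  \eqref{eqn_update} each $T^0_{i,\alpha}$ maps $Q$ into itself. Therefore
  \begin{equation*}
    |\kappa|\,|B|=|K_0B|\leq C\,K_0h=C\,(N-1-\gamma_N)\,h
    \qquad\text{on } Q\;,
  \end{equation*}
  and the minimality of $C$ gives $|\kappa|\leq N-1-\gamma_N$.
\end{proof}

\subsection{$L^2$--Spectral gap}

\begin{theorem}[Spectral gap for constant rates]
  \label{thm_special}
  If $\mu$ is a reversible distribution for \eqref{eqn_L_K} on $\simplex$, then
  the spectral gap of $\gen$ in $L^2_\mu$ is at least $\Lambda\gamma_N$.
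\end{theorem}

\begin{proof}
  Let $V_n$ be the space of polynomials of degree at most $n$ with $\mu$-mean
  zero. It is finite-dimensional, it is invariant under $\gen$ because $\mu$ is
  stationary, and it contains no non-zero constant. By
  Lemma~\ref{lem_eigenvalues} and \eqref{eqn_L_K}, every real eigenvalue of
  $\gen$ on $V_n$ is at most $-\Lambda\gamma_N$.

  The image of $V_n$ in $L^2_\mu$ is a quotient of $V_n$, and in finite
  dimension passing to a quotient creates no new eigenvalues. On this image
  $\gen$ is symmetric, so $\dir(A)\geq\Lambda\gamma_N\var_\mu(A)$ for all
  $A\in V_n$. Adding a constant to $A$ changes neither side. Thus the
  inequality holds for all polynomials, and these are dense in $L^2_\mu$ since
  $\simplex$ is compact.
\end{proof}

The next two remarks are not needed for the main result.

\begin{remark}[Uniqueness]
  \label{rem_unique}
  The first paragraph of the proof applies to any stationary $\mu$, reversible
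  or not, and shows that $\gen$ is invertible on $V_n$. So a polynomial of
  $\mu$-mean zero has the form $\gen A$, and has mean zero under every
  stationary distribution. Since moments determine a measure on $\simplex$,
  the stationary distribution is unique.
\end{remark}

\begin{remark}[Sharpness]
  The computation of $K_0h$, applied to the variables $s_i-i\epsilon$, shows
  that $A=\sum_iw_i(s_i-i\epsilon)$ satisfies $\gen A=-\Lambda\gamma_NA$. If
  $P$ has variance $\sigma_P^2>0$, then $A\neq 0$ in $L^2_\mu$, because
  \eqref{eqn_dirichlet} gives
  \begin{equation*}
    \dir(A)\geq\frac12\,\Lambda\,\sigma_P^2
    \sum_{i=1}^{N-1}w_i^2\int\mu(dx)\,(x_i+x_{i+1})^2>0\;.
  \end{equation*}
  In this case the gap in Theorem~\ref{thm_special} equals $\Lambda\gamma_N$.
\end{remark}

\section{Spectral gap in the general case}
\label{sect_general}

We return to the generator \eqref{eqn_generator}. As in \cite{GKS}, it is
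compared with a reference process of the kind studied in
Section~\ref{sect_special}, whose rate, kernel, generator and Dirichlet form
are marked by a star.

\begin{theorem}[Spectral gap for general rates]
  \label{thm_main}
  Let $\mu$ be a reversible distribution for \eqref{eqn_generator} on
  $\simplex$. Let $\Lambda^\star>0$, let $P^\star$ be a probability measure on
  $[0,1]$ with mean $\frac12$, and assume the following.
  \begin{enumerate}[(i)]
    \item $\Lambda(x_i,x_{i+1})\geq\Lambda^\star$ for all $i$ and
      $\mu$-almost all $x$.
    \item For some $\beta>0$, $P(x_i,x_{i+1},\cdot)\geq\beta P^\star(\cdot)$
      for all $i$ and $\mu$-almost all $x$.
    \item The generator $\gen^\star$ with rate $\Lambda^\star$ and kernel
      $P^\star$ has a reversible distribution $\mu^\star$ on $\simplex$.
    \item $C^-\mu^\star\leq\mu\leq C^+\mu^\star$ for some constants
      $0<C^-\leq C^+<\infty$.
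  \end{enumerate}
  Then $0$ is a simple eigenvalue of $\gen$ in $L^2_\mu$, and
  \begin{equation*}
    \sigma(\gen)\subset
    \Big(-\infty,\,-\beta\,\frac{C^-}{C^+}\,\Lambda^\star
    \Big[1-\cos\frac{\pi}{N}\Big]\Big]\cup\{0\}\;.
  \end{equation*}
\end{theorem}

\begin{remark}
  The bound is of order $N^{-2}$ when the constants in the hypotheses do not
  depend on $N$. Theorem~3.1 of \cite{GKS} has the same hypotheses, together
  with $\sigma_{P^\star}^2<\frac14$. In place of $\gamma_N$ it has the last
  term of the chain
  \begin{equation*}
    1-\cos\frac{\pi}{N}
    \;\geq\;\frac12\sin^2\frac{\pi}{N}
    \;\geq\;\frac12\,[1-4\sigma_{P^\star}^2]\,\sin^2\frac{\pi}{N+2}\;,
  \end{equation*}
  which is valid for all $N\geq 2$. So Theorem~\ref{thm_main} contains that
  result. In the same way Theorem~\ref{thm_special} contains
  \cite[Theorem~2.12]{GKS}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
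  Let $A$ be bounded and measurable, with $\mu^\star$-mean $c$. By (iv),
  \begin{equation*}
    \var_\mu(A)\leq\int\mu(dx)\,[A(x)-c]^2\leq C^+\var_{\mu^\star}(A)\;.
  \end{equation*}
  Inserting (i), (ii) and (iv) into \eqref{eqn_dirichlet}, and then applying
  Theorem~\ref{thm_special} to $\gen^\star$, as (iii) permits, we find
  \begin{equation*}
    \dir(A)\geq\beta\,C^-\,\dir^\star(A)
    \geq\beta\,C^-\Lambda^\star\gamma_N\var_{\mu^\star}(A)
    \geq\beta\,\frac{C^-}{C^+}\,\Lambda^\star\gamma_N\var_\mu(A)\;.
  \end{equation*}
  This is \eqref{eqn_poincare} on a dense subset of $L^2_\mu$.
\end{proof}

\section{Example: the three-dimensional billiard lattice}
\label{sect_example}

As an illustration we repeat the application made in \cite[Section~5]{GKS},
keeping track of the constant. Write $b=x_i/(x_i+x_{i+1})$ and
$m(t)=\min\{t,1-t\}$. The model of \cite{GG} is given by
\begin{align*}
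  \Lambda(x_i,x_{i+1})
  &=\Lambda_s(x_i+x_{i+1})\,\frac{\sqrt{2\pi}}{6}\,
  \frac{\frac32-m(b)}{\sqrt{1-m(b)}}\;,\\
  P(x_i,x_{i+1},d\alpha)
  &=\frac32\,\frac{\min\{1,\sqrt{m(\alpha)/m(b)}\}}{\frac32-m(b)}\,d\alpha\;,
\end{align*}
with $\Lambda_s(t)=\sqrt t$. Following \cite{GKS}, we replace $\Lambda_s$ by a
continuous function bounded below by some $\Lambda_0>0$.

Let $\mu$ have density proportional to $\prod_i\sqrt{x_i}$ on $\simplex$, and
let $P^\star(d\alpha)=\frac8\pi\sqrt{\alpha(1-\alpha)}\,d\alpha$. Under $\mu$
the law of $b$ given $(s_j)_{j\neq i}$ is $P^\star$, so $\mu$ is reversible for
$\gen^\star$. It is also reversible for $\gen$, because
\begin{equation*}
  \sqrt{b(1-b)}\;\Lambda\,\frac{dP}{d\alpha}
  =\Lambda_s\,\frac{\sqrt{2\pi}}{4}\,\sqrt{\min\{m(\alpha),m(b)\}}
\end{equation*}
is symmetric in $\alpha$ and $b$. Thus (iii) and (iv) hold with $C^\pm=1$.
Since $\frac32-m\geq\sqrt{2(1-m)}$, condition (i) holds with
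$\Lambda^\star=\Lambda_0\sqrt\pi/3$. Finally, since
$(\frac32-m)\sqrt m\leq\frac34$ for $0\leq m\leq\frac12$,
\begin{equation*}
  \frac{dP}{d\alpha}
  \geq\frac32\,\frac{\min\{2,m(b)^{-1/2}\}}{\frac32-m(b)}\,
  \sqrt{\alpha(1-\alpha)}
  \geq 2\sqrt{\alpha(1-\alpha)}\;,
\end{equation*}
which is (ii) with $\beta=\pi/4$. By Theorem~\ref{thm_main} the gap is at least
$\frac{1}{12}\pi^{3/2}\Lambda_0\gamma_N$ for all $N$ and $\epsilon$.

\section{Conclusion}
\label{sect_conclusion}

The spectral gap theorem of \cite{GKS} follows from two features of the rule
\eqref{eqn_update}. Because it is affine, the eigenvalues can be read off at
total energy zero. Because it is a convex combination, the dynamics at energy
zero preserves a cube, on which one linear eigenfunction dominates every
polynomial without constant term. Only the mean of the splitting law enters,
which explains why the variance disappears from the bound.

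The argument never follows the process in time. It therefore bypasses, and
does not reprove, the Vaserstein estimate \cite[Theorem~2.9]{GKS} on which the
original proof is built. Like that proof, it needs the rates to be bounded away
from zero. For the physical choice $\Lambda_s(t)=\sqrt t$ we refer to
\cite{Sasada,CPT}.

\end{document}
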